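\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Btheta}{\boldsymbol{\theta}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\trig}{trig}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{A short proof of the frequency-independent bound\\ on trigonometric polynomials of Gaussians}
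\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Kong--Zhao bound on singular integrals of two trigonometric functions of a Gaussian field. The only non-elementary input is Meyer's inequality, and the frequencies play no role in the argument. The bound turns out to be false for some of the parameters allowed in its original statement. On the whole original range we prove an estimate with the optimal power of the small scale. It gives the Kong--Zhao bound for every choice of parameters for which that bound is true, including those used for the KPZ and dynamical $\Phi^4_3$ equations.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about moment bounds, uniform in the frequencies $\Btheta=(\theta_1,\theta_2)\in\R^2$, for the random variable
\begin{equation}\label{e:object}
\iI(\Btheta)=\iint \varphi^\lambda(x)K(x,y)\,
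\tT_{(m_1-1)}\big(\trig_{m_1}(\theta_1\eps^{\frac\alpha2}\Psi_\eps(x))\big)\,
\tT_{(m_2-1)}\big(\trig_{m_2}(\theta_2\eps^{\frac\alpha2}\Psi_\eps(y))\big)\,dx\,dy
\end{equation}
and its derivatives in $\Btheta$. Here $\Psi_\eps$ is a singular Gaussian field regularised at scale $\eps$, $K$ is a singular kernel, and $\varphi^\lambda$ is a test function at scale $\lambda$. The function $\trig_m$ is the cosine for even $m$ and the sine for odd $m$, and $\tT_{(m-1)}$ deletes the Wiener chaos components of order less than $m$.

\subsection{Motivation}

Hairer and Quastel \cite{HQ} showed that weakly asymmetric growth models with a polynomial nonlinearity rescale to the KPZ equation. Hairer and Xu \cite{HX} treated general nonlinearities by Fourier expansion, which leads to \eqref{e:object}. Their bounds grow polynomially in $\Btheta$, and each power costs a derivative of the nonlinearity. Xu \cite{Xu} removed the growth when there is one frequency. Kong and Zhao \cite{KZ} stated a uniform bound for two frequencies, and used it to lower the required regularity to $\mathcal C^{2+}$ for KPZ and $\mathcal C^{3+}$ for $\Phi^4_3$.

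The argument of \cite{KZ} writes the $2n$-th moment as an integral over $4n$ points. It clusters these points, separates three regimes of $|\theta_1/\theta_2|$, and compares with Wick polynomials by means of the graph reductions of \cite{Xu}. The configurations that escape this comparison need a further localisation, and the polynomials are handled by the Feynman graph theorem of \cite{HQ}.

We use none of these steps. We start from the iterated spectral gap inequality and replace the Malliavin derivative in it by the Gaussian Riesz transform. The derivative costs a factor $|\Btheta|$, whereas the Riesz transform is bounded on $L^p$ by Meyer's inequality.

For a \emph{single} nonlinear factor, the idea that Meyer's inequality converts Hermite rank into $L^p$ bounds without any smoothness is due to Nourdin and Nualart \cite{NN}; see \cite{NT} for vector-valued fields. Lemma~\ref{le:one} below is essentially their estimate. For \emph{products}, Furlan and Gubinelli \cite{FG} and Elad Altman, Klose and Perkowski \cite{EKP} write each factor as an iterated divergence and multiply out, which requires derivatives of the nonlinearities. We avoid this by applying the Riesz transform to the product as a whole. For the spectral gap method in singular SPDEs see \cite{LOTT,HS}, and see \cite{KWX} for its use in weak universality.

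\subsection{Statement of the main bound}

The setting is that of \cite[Section~1.2]{KZ}; all references to \cite{KZ} are to its arXiv version. Let $\fs=(s_1,\dots,s_d)$ be a scaling, that is, a vector of positive integers. Put $|\fs|=\sum_i s_i$ and $s_*=\min_i s_i$. For $x\in\R^d$ and a multi-index $k$, put $|x|=\max_i|x_i|^{1/s_i}$ and $|k|=\sum_i s_ik_i$.

\begin{assumption}\label{as:field}
The fields $\Psi_\eps$, $\eps\in(0,1)$, are measurable, centred, stationary and Gaussian. For some $\alpha\in(0,|\fs|)$ and $\Lambda>1$ independent of $\eps$,
\[
\Lambda^{-1}(|x-y|+\eps)^{-\alpha}\le \E\,\Psi_\eps(x)\Psi_\eps(y)\le\Lambda(|x-y|+\eps)^{-\alpha},\qquad x,y\in\R^d.
\]
\end{assumption}

\begin{assumption}\label{as:par}
The integers $m_1,m_2\ge1$ and the real number $\gamma$ satisfy
\[
\alpha m_1<|\fs|,\qquad \alpha m_2<|\fs|,\qquad \alpha(m_1+m_2)\le|\fs|+2\gamma,\qquad 0<\gamma\le|\fs|/2.
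\]
\end{assumption}

Let $K_0$ be smooth away from the origin and supported in the unit ball, with $|\partial^kK_0(x)|\lesssim_k|x|^{\gamma-|\fs|-|k|}$ for every $k$. The kernel in \eqref{e:object} is
\[
K(x,y)=K_0(x-y)-\sum_{|j|<r_e}\frac{x^j}{j!}\,\partial^jK_0(-y),\qquad r_e=\Big\lceil\gamma-\frac{\alpha m_2}2\Big\rceil\vee0 .
\]
The test function is $\varphi^\lambda(x)=\lambda^{-|\fs|}\varphi(x_1/\lambda^{s_1},\dots,x_d/\lambda^{s_d})$, where $\varphi$ is smooth and supported in the unit ball, with $\|\varphi\|_{L^\infty}\le1$. Finally, set
\[
m=m_1+m_2,\qquad A=\frac{\alpha m}2,\qquad
B=\begin{cases}\gamma,& m\text{ even},\\[2pt] \gamma+\frac\alpha2\big(1\wedge\frac{\gamma}{s_*}\big),& m\text{ odd}.\end{cases}
\]

\begin{thm}\label{th:main}
Let Assumptions~\ref{as:field} and~\ref{as:par} hold, and let $\eta>0$, $n\ge1$ and $\br\in\N^2$. Then
\begin{equation}\label{e:main}
\|\partial_{\Btheta}^{\br}\iI(\Btheta)\|_{2n}\lesssim\eps^{-\eta}\lambda^\gamma\Big[\Big(\frac\eps\lambda\Big)^A+\Big(1\wedge\frac\eps\lambda\Big)^B\Big],
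\end{equation}
with a constant independent of $\eps,\lambda\in(0,1)$, $\Btheta\in\R^2$ and $\varphi$. In particular, if $A\le B$, then
\begin{equation}\label{e:KZ}
\|\partial_{\Btheta}^{\br}\iI(\Btheta)\|_{2n}\lesssim\eps^{A-\eta}\lambda^{\gamma-A}.
\end{equation}
\end{thm}

The main theorem of Kong and Zhao \cite[Theorem~1.5]{KZ} asserts the two bounds $\eps^{A-\eta}\lambda^{\gamma-A-\eta}$ and $\eps^{A-A/n-\eta/2}\lambda^{\gamma-A-\eta}$. Both follow from \eqref{e:KZ}. Their statement does not contain the condition $A\le B$, but it is false whenever this condition fails.

\begin{prop}\label{pr:sharp}
Take any parameters satisfying Assumption~\ref{as:par} with $A>B$, and let $\lambda=\frac12$. There are fields satisfying Assumption~\ref{as:field}, a kernel $K_0\ge0$ as above and $\br\in\N^2$ such that
\[
\sup_{\Btheta,\varphi}\|\partial_{\Btheta}^{\br}\iI(\Btheta)\|_2\gtrsim\eps^B\qquad\text{for all small }\eps.
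\]
\end{prop}

Theorem~\ref{th:main} therefore proves \cite[Theorem~1.5]{KZ} for every choice of $(\fs,\alpha,\gamma,m_1,m_2)$ for which it holds, and supplies the correct exponent for all other choices.

\begin{rmk}\label{rm:gap}
The obstruction comes from contractions between the two factors at distance $|x-y|\lesssim\eps$. For instance, if $\fs=(2,1)$, $\alpha=\gamma=1$ and $m_1=m_2=2$, then the mean of \eqref{e:object} can be of order $\eps$, although $A=2$. The step of \cite{KZ} that misses this is Proposition~2.8. The polynomial considered there contains a product of two Wick powers of equal order, whose mean contributes $\eps^\gamma$. That proposition thus fails as soon as $\gamma<A$.
\end{rmk}

\subsection{Applications to weak universality problems}

In \cite[Section~3]{KZ} the bound is invoked for the following two sets of parameters.
\[
\begin{array}{c|cccccc}
 & \fs&\alpha&\gamma&(m_1,m_2)&A&B\\ \hline
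\text{KPZ}&(2,1)&1&1&(1,2)&3/2&3/2\\
\Phi^4_3&(2,1,1,1)&1&2&(2,3)&5/2&5/2
\end{array}
\]
Both have $\gamma<A$, so they are affected by Remark~\ref{rm:gap}. Both also have $A=B$, so \eqref{e:KZ} provides the estimate needed there. We do not revisit the other steps of these applications.

\subsection*{Notations}

For a random variable $F$ with values in a Hilbert space, $|F|$ is its norm and $\|F\|_p=(\E|F|^p)^{1/p}$. The projection onto the $k$-th Wiener chaos is $J_k$. We say that $F$ has \emph{rank at least $k$} if $J_jF=0$ for all $j<k$. Constants in $\lesssim$ and $\asymp$ never depend on $\eps$, $\lambda$, $\Btheta$, $\varphi$ or the dyadic scale $\ell$. We fix a coordinate $i$ with $s_i=s_*$ and write $w_*=w_i$ for $w\in\R^d$.

\subsection*{Organisation of the article}

Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{th:main}. The examples for Proposition~\ref{pr:sharp}, which that proof does not use, are in Appendix~\ref{sec:sharp}.

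\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Fix $p=2n$. Let $X_x=\Psi_\eps(x)/\|\Psi_\eps(x)\|_2$ and $\rho(x-y)=\E X_xX_y$, so that $0\le\rho(w)\le1\wedge\Lambda^2(\eps/|w|)^\alpha$. Fix $L\ge1$, depending only on $\Lambda$ and $\alpha$, such that $\rho(w)\le\frac12$ for $|w|\ge L\eps$. For $k\ge0$ and $\ell>0$ we have
\begin{equation}\label{e:omega}
\omega_k(\ell):=\sup_{z}\Big(\ell^{-|\fs|}\int_{|w-z|\le2\ell}\rho(w)^k\,dw\Big)^{\frac12}\lesssim\Big(\frac\eps\ell\Big)^b
\qquad\text{if }\ 0\le b\le\frac{\alpha k}2,\quad b<\frac{|\fs|}2,
\end{equation}
because $\rho(w)^k\lesssim(\eps/|w|)^{2b}$.

After differentiation in $\Btheta$, the two random factors in \eqref{e:object} become $f(X_x)$ and $g(X_y)$, where
\[
f(X_x)=\tT_{(m_1-1)}\big((\varsigma X_x)^{r_1}\trig_{m_1}^{(r_1)}(\theta_1\varsigma X_x)\big),\qquad \varsigma=\eps^{\frac\alpha2}\|\Psi_\eps(0)\|_2\asymp1,
\]
and $g$ is defined in the same way from $m_2,r_2,\theta_2$. We use only three properties of these functions.
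\begin{itemize}
\item They have ranks at least $m_1$ and $m_2$ respectively.
\item They have the parities of $m_1$ and $m_2$ respectively.
\item $\|f(X_0)\|_{2p}+\|g(X_0)\|_{2p}\lesssim1$. This holds because sine and cosine are bounded and $\tT$ subtracts finitely many Hermite projections.
\end{itemize}
The frequencies will not appear again, so the theorem holds for any $f$ and $g$ with these properties.

Write $F_{xy}=f(X_x)g(X_y)$ and $\widetilde K(x,y)=K(x,y)-\one_{|y|\le2\lambda}K_0(x-y)$. Then $\partial_{\Btheta}^{\br}\iI=S_\reg+S$, where
\[
S_\reg=\iint\varphi^\lambda(x)\widetilde K(x,y)F_{xy}\,dx\,dy,\qquad
S=\iint_{|y|\le2\lambda}\varphi^\lambda(x)K_0(x-y)F_{xy}\,dx\,dy.
\]
The kernel of the regular part $S_\reg$ is smooth in $x$, so its two factors can be separated by H\"older's inequality. In the singular part $S$ we keep them together.

\subsection{Some Gaussian bounds}

Let $\hH$ be the Gaussian Hilbert space spanned by the field, $D$ the Malliavin derivative and $\mathcal L$ the Ornstein--Uhlenbeck generator. The Riesz transform $R=D(-\mathcal L)^{-1/2}$ vanishes on constants. On multiple Wiener integrals with symmetric kernels it acts by
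\begin{equation}\label{e:R}
R\,I_q(h)=\sqrt q\,I_{q-1}(h),
\end{equation}
where one variable of $h$ is left free, so that the result takes values in $\hH$. Meyer's inequality (\cite{Meyer}, see also \cite{Pisier} and \cite[Section~1.5]{Nualart}) states that
\begin{equation}\label{e:Meyer}
\|RF\|_q\asymp\|F-\E F\|_q,\qquad 1<q<\infty,
\end{equation}
with constants depending only on $q$. It also holds for Hilbert-valued $F$, as one sees by pairing $F$ with an independent standard Gaussian vector and using the equivalence of Gaussian moments.

Let $q\ge2$. Iterating \eqref{e:Meyer} gives our substitute for the spectral gap inequality:
\begin{equation}\label{e:gap}
\|R^kF\|_q\lesssim\|F\|_q\lesssim\sum_{j<k}|\E R^jF|+\|R^kF\|_q .
\end{equation}
By \eqref{e:R}, we have $|\E R^jF|=\|J_jF\|_2$. Next, let $V\subset\hH$ be a closed subspace with orthogonal projection $\Pi_V$. Since $\E[I_j(h)\,|\,V]=I_j(\Pi_V^{\otimes j}h)$, formula \eqref{e:R} also gives
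\begin{equation}\label{e:local}
R^k\,\E[F\,|\,V]=\Pi_V^{\otimes k}\,\E[R^kF\,|\,V].
\end{equation}
In particular, if $F$ is $V$-measurable, then $R^kF$ is $V$-measurable and takes values in $V^{\otimes k}$. Finally, for real random variables $c_t$ and deterministic vectors $h_t$ in a Hilbert space,
\begin{equation}\label{e:square}
\Big\|\int c_th_t\,dt\Big\|_q^2\le\iint\|c_t\|_q\|c_{t'}\|_q\,|\langle h_t,h_{t'}\rangle|\,dt\,dt'.
\end{equation}
To see this, expand the square of the Hilbert norm and use Minkowski's inequality in $L^{q/2}$.

\begin{lem}[cf.\ \cite{NN}]\label{le:one}
Let $Z_t\in\hH$ have variance one, and let $F_t$ be a function of $Z_t$ of rank at least $k$, with $\int\|F_t\|_q\,dt<\infty$. Then
\[
\Big\|\int F_t\,dt\Big\|_q^2\lesssim\iint\|F_t\|_q\|F_{t'}\|_q\,|\E Z_tZ_{t'}|^k\,dt\,dt'.
\]
\end{lem}

\begin{proof}
By \eqref{e:local} and \eqref{e:gap}, $R^kF_t=c_tZ_t^{\otimes k}$ with $\|c_t\|_q\lesssim\|F_t\|_q$. Apply \eqref{e:gap} to $\int F_t\,dt$, for which the sum over $j<k$ vanishes, and then use \eqref{e:square}.
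\end{proof}

\subsection{The regular part}

\begin{prop}\label{pr:reg}
We have $\|S_\reg\|_p\lesssim\lambda^\gamma(\eps/\lambda)^A\log(2/\eps)$.
\end{prop}

\begin{proof}
Since $\alpha m_i<|\fs|$, Lemma~\ref{le:one} and \eqref{e:omega} show that, for all $\ell>0$ and measurable $\psi$ with $|\psi(x)|\le\ell^{-|\fs|}\one_{|x|\le2\ell}$,
\begin{equation}\label{e:onepoint}
\Big\|\int\psi(x)f(X_x)\,dx\Big\|_{2p}\lesssim\Big(\frac\eps\ell\Big)^{\frac{\alpha m_1}2},\qquad
\Big\|\int\psi(y)g(X_y)\,dy\Big\|_{2p}\lesssim\Big(\frac\eps\ell\Big)^{\frac{\alpha m_2}2}.
\end{equation}
Put $\nu=\gamma-\frac{\alpha m_2}2$. We claim that for $|x|\le\lambda$ and every multi-index $k$,
\begin{equation}\label{e:kernel}
\lambda^{|k|}|\partial_x^k\widetilde K(x,y)|\lesssim|y|^{\gamma-|\fs|}(\lambda/|y|)^\nu=\lambda^\nu|y|^{\frac{\alpha m_2}2-|\fs|}.
\end{equation}
If $|y|\le2\lambda$, only the Taylor terms are present. The $j$-th one contributes at most a multiple of $|y|^{\gamma-|\fs|}(\lambda/|y|)^{|j|}$, and $|j|<\nu$. Now let $|y|>2\lambda$. For $|k|\ge r_e$ the derivative equals $\partial^kK_0(x-y)$, and the claim follows from $|x-y|\ge|y|/2$ and $r_e\ge\nu$. For $|k|<r_e$ the derivative vanishes at $x=0$, so the claim follows from the mean value theorem by downward induction on $|k|$.

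Let $G(x)=\int\widetilde K(x,y)g(X_y)\,dy$ for $|x|\le\lambda$; the integrand vanishes for $|y|>2$. With \eqref{e:kernel} in hand, we use Minkowski's inequality on $\{|y|\le\eps\}$ and \eqref{e:onepoint} on each dyadic shell of $\{\eps<|y|\le2\}$. This gives
\begin{equation}\label{e:G}
\lambda^{|k|}\|\partial^kG(x)\|_{2p}\lesssim\lambda^\nu\eps^{\frac{\alpha m_2}2}\log(2/\eps).
\end{equation}
By the fundamental theorem of calculus in each coordinate,
\[
G(x)=\sum_{k\in\{0,1\}^d}\int_{Q_k}\chi_k(u,x)\,\partial^kG(u)\,du .
\]
Here $Q_k=\{|u|\le\lambda:\ u_i=0\text{ whenever }k_i=0\}$ carries the Lebesgue measure of its own dimension, of mass $\lesssim\lambda^{|k|}$, and $\chi_k$ is deterministic with values in $\{0,\pm1\}$. The term $k=0$ is $G(0)$. Hence
\[
\|S_\reg\|_p\le\sum_k\int_{Q_k}\|\partial^kG(u)\|_{2p}\,\Big\|\int\varphi^\lambda(x)\chi_k(u,x)f(X_x)\,dx\Big\|_{2p}\,du,
\]
and we conclude by \eqref{e:G} and by \eqref{e:onepoint} with $\ell=\lambda$.
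\end{proof}

\subsection{The singular part}

In this subsection $\eps<\lambda$. Write $S=S_0+\sum_\ell S_\ell$, where $S_0$ is the contribution of $|x-y|<L\eps$ and $S_\ell$ is that of $\ell\le|x-y|<2\ell$. The sum runs over the scales $\ell=2^jL\eps\le3\lambda$ with $j\ge0$.

For a word $\tau\in\{1,2\}^k$, let $X^\tau_{xy}\in\hH^{\otimes k}$ be the tensor product whose $i$-th factor is $X_x$ if $\tau_i=1$ and $X_y$ if $\tau_i=2$. The Gram matrix of these tensors has smallest eigenvalue $(1-\rho)^k$, where $\rho=\rho(x-y)$. So if $\rho<1$, then \eqref{e:local} and \eqref{e:gap} give
\begin{equation}\label{e:words}
R^kF_{xy}=\sum_\tau c^\tau_{xy}X^\tau_{xy},\qquad
\|c^\tau_{xy}\|_p\lesssim(1-\rho)^{-\frac k2},\qquad
|\E c^\tau_{xy}|\le(1-\rho)^{-\frac k2}\|J_kF_{xy}\|_2,
\end{equation}
where each $c^\tau_{xy}$ is a function of $(X_x,X_y)$. If $w=y-x$ is held fixed, stationarity gives $\langle X^\tau_{x,x+w},X^\tau_{x',x'+w}\rangle=\rho(x-x')^k$. Thus \eqref{e:square} yields, for any real random variables $c_x$,
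\begin{equation}\label{e:frozen}
\Big\|\int\varphi^\lambda(x)\,c_x\,X^\tau_{x,x+w}\,dx\Big\|_p\lesssim\omega_k(\lambda)\sup_x\|c_x\|_p .
\end{equation}
Let $\sigma=0$ if $m$ is even and $\sigma=1$ if $m$ is odd. By parity, $\E F_{xy}=0$ when $\sigma=1$.

\begin{prop}\label{pr:diag}
For every $\eta>0$ we have $\|S_0\|_p\lesssim\lambda^\gamma(\eps/\lambda)^{B-\eta}$.
\end{prop}

\begin{proof}
We have $S_0=\int_{|w|<L\eps}K_0(-w)M(w)\,dw$ with $M(w)=\int\varphi^\lambda(x)\one_{|x+w|\le2\lambda}F_{x,x+w}\,dx$. The trivial bound $\|M(w)\|_p\lesssim1$ gives $\|S_0\|_p\lesssim\eps^\gamma$, which settles the case of even $m$.

Let $m$ be odd, $|w|<L\eps$ and $w_*\neq0$. For $N=\lceil(L\eps)^{s_*}/|w_*|\rceil$ we have $|Nw|\ge L\eps$, so by stationarity
\[
1\le\|X_{Nw}-X_0\|_2\le N\|X_w-X_0\|_2=N\sqrt{2(1-\rho(w))}.
\]
Hence $(1-\rho(w))^{-1/2}\lesssim\eps^{s_*}/|w_*|$. Since $\E M(w)=0$, the bounds \eqref{e:gap}, \eqref{e:words} and \eqref{e:frozen} with $k=1$ give
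\[
\|M(w)\|_p\lesssim1\wedge\Big[\frac{\eps^{s_*}}{|w_*|}\Big(\frac\eps\lambda\Big)^{\frac\alpha2}\Big]
\le\frac{\eps^{\kappa s_*}}{|w_*|^\kappa}\Big(\frac\eps\lambda\Big)^{\frac{\kappa\alpha}2},\qquad0\le\kappa\le1.
\]
If $\kappa<1\wedge\frac\gamma{s_*}$, summation over dyadic shells shows that $\int_{|w|<L\eps}|w|^{\gamma-|\fs|}|w_*|^{-\kappa}dw\lesssim\eps^{\gamma-\kappa s_*}$. Therefore $\|S_0\|_p\lesssim\eps^\gamma(\eps/\lambda)^{\kappa\alpha/2}$, and we take $\kappa$ close to $1\wedge\frac\gamma{s_*}$.
\end{proof}

\begin{prop}\label{pr:scale}
We have $\displaystyle\|S_\ell\|_p\lesssim\ell^\gamma\sum_{k=\sigma}^{m-1}\Big(\frac\eps\ell\Big)^{\frac{\alpha(m-k)}2}\omega_k(\lambda)$.
\end{prop}

\begin{proof}
Write $S_\ell=\iint a(x,y)F_{xy}\,dx\,dy$. The weight $a$ obeys the bound
\begin{equation}\label{e:a}
|a(x,y)|\lesssim\lambda^{-|\fs|}\ell^{\gamma-|\fs|}\,\one\{|x|,|y|\le2\lambda,\ \ell\le|x-y|<2\ell\},
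\end{equation}
which is symmetric in $x$ and $y$. On this set $\rho=\rho(x-y)$ satisfies $\rho\le\frac12$ and $\rho\lesssim(\eps/\ell)^\alpha$. By \eqref{e:gap}, it suffices to estimate $|\E R^kS_\ell|$ for $k<m$, and $\|R^mS_\ell\|_p$.

\medskip\noindent\emph{Step 1: the expectations.}
Let $i+j\le k<m$. The variables $X_x^if(X_x)$ and $X_y^jg(X_y)$ are bounded in $L^2$ and have ranks at least $m_1-i$ and $m_2-j$. Expanding both in Hermite polynomials, we find
\[
|\E[F_{xy}X_x^iX_y^j]|\lesssim\rho^{(m_1-i)\vee(m_2-j)}\le\rho^{\frac{m-k}2}.
\]
As $\rho\le\frac12$, a unit vector in the $k$-th chaos generated by $X_x$ and $X_y$ is a combination of these monomials with bounded coefficients. So $\|J_kF_{xy}\|_2\lesssim\rho^{(m-k)/2}$. We insert this in \eqref{e:words}, apply \eqref{e:frozen}, and integrate against $|K_0(-w)|$ over $\ell\le|w|<2\ell$. The result is
\[
|\E R^kS_\ell|\lesssim\ell^\gamma(\eps/\ell)^{\frac{\alpha(m-k)}2}\omega_k(\lambda).
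\]
If $k=0$ and $\sigma=1$, the left side vanishes.

It remains to treat $R^mS_\ell=\sum_{\tau\in\{1,2\}^m}W^\tau$, where $W^\tau=\iint a(x,y)c^\tau_{xy}X^\tau_{xy}\,dx\,dy$. We show that
\begin{equation}\label{e:top}
\|W^\tau\|_p\lesssim\ell^\gamma(\eps/\ell)^{\frac\alpha2}\omega_{m-1}(\lambda),
\end{equation}
which is the term $k=m-1$ in the statement.

\medskip\noindent\emph{Step 2: words containing both letters.}
If the letter $1$ occurs $i$ times in $\tau$, with $1\le i\le m-1$, then
\[
\langle X^\tau_{xy},X^\tau_{x'y'}\rangle=\rho(x-x')^i\rho(y-y')^{m-i}
\le\rho(x-x')^{m-1}\rho(y-y')+\rho(x-x')\rho(y-y')^{m-1}.
\]
We use this in \eqref{e:square} together with \eqref{e:a}. For the first summand, integrate over $y',y,x',x$ in that order; the second is symmetric. We get $\|W^\tau\|_p\lesssim\ell^\gamma\omega_1(\ell)\,\omega_{m-1}(\lambda)$, and \eqref{e:top} follows from \eqref{e:omega}.

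\medskip\noindent\emph{Step 3: constant words.}
By symmetry we may take $\tau=(1,\dots,1)$, so that $X^\tau_{xy}=X_x^{\otimes m}$. Fix $x$ and write $c_y=c^\tau_{xy}$. By \eqref{e:square} in the variable $x$, and since $\omega_m\le\omega_{m-1}$, it suffices to prove
\begin{equation}\label{e:pure}
\Big\|\int a(x,y)\,c_y\,dy\Big\|_p\lesssim\lambda^{-|\fs|}\ell^\gamma(\eps/\ell)^{\frac\alpha2}.
\end{equation}
We treat $\bar c_y=\E[c_y\,|\,X_x]$ and $c_y-\bar c_y$ separately.

The variable $g(X_y)$ is centred and $Rg(X_y)$ is a random multiple of the vector $X_y$. So \eqref{e:Meyer} and \eqref{e:local} give $\|\E[g(X_y)\,|\,X_x]\|_{2p}\lesssim\rho$, and hence $\|\E[F_{xy}\,|\,X_x]\|_p\lesssim\rho$. By \eqref{e:words}, $c_y$ differs from $\langle R^mF_{xy},X_x^{\otimes m}\rangle$ by $O(\rho)$ in $L^p$. Using \eqref{e:local} once more,
\[
\|\bar c_y\|_p\lesssim\rho+\big\|R^m\E[F_{xy}\,|\,X_x]\big\|_p\lesssim\rho\lesssim(\eps/\ell)^\alpha .
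\]
Thus $\bar c_y$ satisfies \eqref{e:pure} by Minkowski's inequality.

The variables $Z_y=(X_y-\rho(x-y)X_x)/\sqrt{1-\rho(x-y)^2}$ have variance one and are independent of $X_x$. Given $X_x$, the difference $c_y-\bar c_y$ is a centred function of $Z_y$. We apply Lemma~\ref{le:one} with $k=1$ conditionally on $X_x$, and take the $L^{p/2}$ norm of the resulting inequality. Since $\|c_y-\bar c_y\|_p\lesssim1$ and $|\E Z_yZ_{y'}|\lesssim\rho(y-y')+(\eps/\ell)^{2\alpha}$, we obtain
\[
\Big\|\int a(x,y)(c_y-\bar c_y)\,dy\Big\|_p^2
\lesssim\iint|a(x,y)a(x,y')|\,|\E Z_yZ_{y'}|\,dy\,dy'
\lesssim\lambda^{-2|\fs|}\ell^{2\gamma}(\eps/\ell)^\alpha .
\]
This proves \eqref{e:pure}.
\end{proof}

\begin{rmk}
If $\alpha m\le|\fs|$, as for KPZ and $\Phi^4_3$, the theorem does not need Steps 2 and 3. In that case \eqref{e:frozen} already gives $\|R^mS_\ell\|_p\lesssim\ell^\gamma\omega_m(\lambda)\lesssim\lambda^\gamma(\eps/\lambda)^{A-\eta}$.
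\end{rmk}

It remains to add up the scales.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:reg}, we need only bound $S$. If $\lambda\le\eps$, Minkowski's inequality gives $\|S\|_p\lesssim\lambda^\gamma$, which is enough.

Let $\eps<\lambda$. For $\eps\le\ell\le3\lambda$ and $t\ge0$ we have $\ell^\gamma(\eps/\ell)^t\lesssim\lambda^\gamma(\eps/\lambda)^{t\wedge\gamma}$. By \eqref{e:omega}, the $k$-th term in Proposition~\ref{pr:scale} is therefore $\lesssim\lambda^\gamma(\eps/\lambda)^{e_k-\eta}$, where
\[
e_k=\Big(\frac{\alpha(m-k)}2\wedge\gamma\Big)+\frac{\alpha k\wedge|\fs|}2
=\min\Big\{A,\ \gamma+\frac{\alpha k}2,\ \gamma+\frac{|\fs|}2,\ \frac{|\fs|+\alpha(m-k)}2\Big\}.
\]
Since $\sigma\le k\le m-1$, $\alpha<|\fs|$ and $\gamma\le|\fs|/2$, each of the last three entries is at least $\gamma+\sigma\alpha/2\ge B$. There are $O(\log(2/\eps))$ scales $\ell$. Together with Proposition~\ref{pr:diag}, this gives
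\[
\|S\|_p\lesssim\lambda^\gamma(\eps/\lambda)^{(A\wedge B)-\eta}\log(2/\eps).
\]
As $\eta>0$ is arbitrary, \eqref{e:main} follows.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{pr:sharp}}\label{sec:sharp}

Take $K_0\ge0$ even, with $K_0(w)\gtrsim|w|^{\gamma-|\fs|}$ near the origin. For example, multiply $(\sum_iw_i^{2P/s_i})^{(\gamma-|\fs|)/(2P)}$, where $P=s_1\cdots s_d$, by an even cut-off. Since $A>B$, Proposition~\ref{pr:reg} gives $\|S_\reg\|_2=o(\eps^B)$. It thus suffices to find a random variable $Z$ with $\|Z\|_2\lesssim1$ and $|\E[SZ]|\gtrsim\eps^B$.

The function
\[
C_\eps(x)=\int_\eps^\infty t^{-\alpha-1}\exp\Big(-\sum_ix_i^2\,t^{-2s_i}\Big)\,dt
\]
is positive definite and comparable to $(|x|+\eps)^{-\alpha}$. The centred Gaussian field $\Phi_\eps$ with covariance $C_\eps$ therefore satisfies Assumption~\ref{as:field}.

\medskip\noindent\emph{Case 1: $m$ is even, or $\gamma\ge s_*$.}
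Here $B=\gamma+\sigma\alpha/2$, and any field satisfying Assumption~\ref{as:field} will do. Fix a nonzero $\varphi\ge0$ and let $\Btheta=0$. Choose $r_i\ge m_i$ of the same parity as $m_i$, with $|r_1-r_2|=\sigma$. Up to sign, $f$ and $g$ are then nonnegative combinations of Hermite polynomials, of degrees $r_1$ and $r_2$, with leading coefficients $\asymp1$.

If $\sigma=0$, let $Z=1$. If $\sigma=1$, let $Z=\int_{|z|\le1}\Psi_\eps(z)\,dz$, so that $\|Z\|_2\lesssim1$ and $\E[ZX_x]\gtrsim\eps^{\alpha/2}$ for $|x|\le1$. All terms in Wick's formula for $\E[F_{xy}Z]$ have the same sign, which does not depend on $x$ or $y$. Keeping only the leading Hermite polynomials, we get $|\E[F_{xy}Z]|\gtrsim\rho(x-y)^{r_1\wedge r_2}\eps^{\sigma\alpha/2}$. Integration over $|x-y|\le\eps$, where $\rho\gtrsim1$, gives $|\E[SZ]|\gtrsim\eps^{\gamma+\sigma\alpha/2}$.

\medskip\noindent\emph{Case 2: $m$ is odd and $\gamma<s_*$.}
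Put $\delta=\eps^{1+\alpha/(2s_*)}$, so that $\delta^\gamma=\eps^B$. Fix a nonzero, smooth, even, positive definite function $\chi$ with support in $\{|x|<\frac12\}$ and $|\chi|\le1\wedge\frac12C_1$. Let $U$ be a centred stationary Gaussian field, independent of $\Phi_\eps$, with covariance
\[
u(x)=\chi(x)\cos(x_*/\delta^{s_*}).
\]
Since $|u|\le\frac12C_\eps$, the field $\Psi_\eps=\Phi_\eps+U$ satisfies Assumption~\ref{as:field}. For $|w|\le\delta$,
\[
v(w):=\var\big(\Psi_\eps(w)-\Psi_\eps(0)\big)\lesssim1+\eps^{-\alpha}\sum_iw_i^2\eps^{-2s_i}\lesssim1+\eps^{-\alpha}(\delta/\eps)^{2s_*}=2 .
\]
Choose $\br=0$, $\theta_1=\theta_2=\eps^{-\alpha/2}$, $\varphi^\lambda=u$ and $Z=U(0)$. As $\var\Psi_\eps(0)\asymp\eps^{-\alpha}$, the chaos components deleted by $\tT$ are smaller than any power of $\eps$. Up to errors of that size,
\[
F_{xy}=\tfrac12\sin\big(\Psi_\eps(x)+\Psi_\eps(y)\big)\pm\tfrac12\sin\big(\Psi_\eps(x)-\Psi_\eps(y)\big).
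\]
Now use $\E[Z\sin W]=\E[ZW]\,e^{-\var(W)/2}$ for centred jointly Gaussian $Z$ and $W$, and note that $\E[Z\Psi_\eps(x)]=u(x)$. The first sine is negligible, because its argument has variance $\gtrsim\eps^{-\alpha}$. After symmetrising in $x$ and $y$, the second gives
\[
|\E[SZ]|=\frac14\iint_{|x|,|y|\le1}\big(u(x)-u(y)\big)^2K_0(x-y)\,e^{-v(x-y)/2}\,dx\,dy+o(\eps^B).
\]
The integrand is nonnegative, so we may keep only those $w=y-x$ with $|w|\le\delta$ and $|w_*|\ge\delta^{s_*}/2$. Uniformly over such $w$, the Riemann--Lebesgue lemma gives
\[
\int\big(u(x+w)-u(x)\big)^2dx=\big(1-\cos(w_*/\delta^{s_*})\big)\int\chi^2+o(1)\gtrsim1 .
\]
These $w$ fill a set of measure $\asymp\delta^{|\fs|}$, on which $K_0\gtrsim\delta^{\gamma-|\fs|}$ and $v\lesssim1$. Hence $|\E[SZ]|\gtrsim\delta^\gamma=\eps^B$. \qed

\end{document}
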